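\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\HHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tw}{Tw}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical complexes on ringed finite posets]{Canonical complexes and Sharp's conjecture on ringed finite posets}
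\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite posets, endowed with an arbitrary sheaf of noetherian rings, admit a canonical complex. We also prove that one exists if and only if the structure sheaf is a quotient of a Gorenstein one. For the constant sheaf $\ZZ$, this removes the hypothesis ``local or irreducible'' from the existence theorem of Sancho de Salas and Torres Sancho, and the hypothesis ``local'' from their duality theorem for Cohen--Macaulay spaces.
\end{abstract}

\maketitle

\section*{Introduction}

The first question in Grothendieck's theory of dualizing complexes (\cite{H}) is when such a complex exists. For a noetherian ring the answer was conjectured by Sharp (\cite{Sh}) and proved by Kawasaki (\cite{K}): the ring must be a quotient of a Gorenstein ring of finite dimension. In this paper we answer the same question for sheaves on finite posets.

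F. Sancho de Salas and A. Torres Sancho carried Grothendieck's theory over to sheaves of abelian groups on a finite poset $X$ in \cite{ST}. They call $\Omega\in D^b_c(X)$ a {\em canonical complex} if every object of $D_c(X)$ is reflexive with respect to $\Omega$, and they call $X$ {\em dualizable} if it has one. They prove that a dualizable space has a codimension function and that its open intervals are homological spheres. They prove the converse when $X$ is local or irreducible (\cite[Thms.~4.15, 4.16, 4.18]{ST}), and deduce a duality theorem for the canonical sheaf of a Cohen--Macaulay local space (\cite[Thm.~5.24]{ST}). The sequel \cite{S} characterizes the spaces whose global dualizing complex is canonical; Aoki (\cite{A}) had reached the same class through duality between sheaves and cosheaves. These spaces are obtained by removing the closed point of a local dualizable space. They include the face posets of regular cell complexes, for which duality was studied in \cite{Y} and \cite{Cu}.

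We make no assumption on $X$, and we replace $\ZZ$ by any sheaf $\OO$ of nonzero commutative noetherian rings. As in \cite{ST}, and unlike in the duality theory for diagrams of schemes of \cite{LH}, the modules to be dualized need not be quasi-coherent. We say that $\OO$ is {\em Gorenstein} if $\OO$ itself is a canonical complex (Definition \ref{def-can}). Our main result is the following (Theorems \ref{existence} and \ref{sharp}).

\medskip
\noindent{\bf Theorem.} {\em The following conditions are equivalent.
\begin{enumerate}
\item $(X,\OO)$ has a canonical complex.
\item The following hold:
\begin{enumerate}
\item[(a)] every ring $\OO_x$ has a dualizing complex;
\item[(b)] every homomorphism $\OO_x\to\OO_y$, $x<y$, is finite;
\item[(c)] $X$ is catenary, and $(x,y)$ is a homological sphere over $\OO_y/\m$ for every $x<y$ and every maximal ideal $\m$ of $\OO_y$;
\item[(d)] the classes $o_1(X,\OO)$ and $o_2(X,\OO)$ of \S\ref{obstr} vanish.
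\end{enumerate}
\item $\OO$ is a quotient of a Gorenstein sheaf of rings $\GG$ on $X$.
\end{enumerate}
Moreover, every canonical complex is of the form $\RR\HHom_\GG(\OO,\GG)[n]$.}
\medskip

For a constant sheaf $\OO=R$, condition (d) says that $X$ has a codimension function and that a combinatorial class $w(X)\in H^2(X,\{\pm1\})$ becomes trivial in $H^2(X,R^\times)$. Thus {\em a finite poset is dualizable in the sense of \cite{ST} if and only if it satisfies the two necessary conditions found there and $w(X)=0$}.

Section \ref{sec-can} describes all canonical complexes and proves the equivalence of (1) and (2). The description is modelled on the cellular dualizing complex of \cite{Y} and \cite{Cu}, with trace maps in the place of incidence numbers. The argument giving (c) is adapted from \cite{ST}.

Section \ref{sec-gor} proves the equivalence of (1) and (3). When $X$ is a point this is Kawasaki's theorem, which we use and do not reprove. The difficulty is that his Gorenstein rings are not functorial, whereas we need a diagram of rings with finite maps and vanishing obstructions. We build it one point at a time by fibre products. Gluing dualizing complexes over fibre products is an idea of Ogoma (\cite{O}), and the last step is the trivial extension of Reiten and Foxby (\cite{R}, \cite{Fo}).

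Section \ref{sec-CM} extends the duality theorem of \cite{ST} to every Cohen--Macaulay space with $w(X)=0$. Their local and punctured dualities become two cases of one statement (Theorem \ref{CM}). We then show that the condition on $w(X)$ cannot be omitted, and we find all the ways in which it can depend on $R$ (Theorem \ref{arith}). For instance, there is a $2$-dimensional Cohen--Macaulay space which is dualizable over a field exactly when $-1$ is a square in that field. It has no canonical sheaf over $\ZZ$.

Section \ref{sec-prelim} collects notations and standard facts, and Section \ref{sec-int} defines $w(X)$. This class is the obstruction to signing the Hasse diagram so that all diamonds anticommute. Such signings of thin posets, and a degree two obstruction to them, were studied by Chandler (\cite{Ch}).

\section{Preliminaries and notations}\label{sec-prelim}

\subsection{Finite spaces}
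We keep the conventions of \cite{ST}. A finite poset $X$ is a topological space whose open subsets are the increasing ones. We write
\[U_x=\{p\geq x\},\quad C_x=\{p\leq x\},\quad U_x^*=U_x-\{x\},\quad C_x^*=C_x-\{x\}.\]
The space is {\em local} if it has a minimum $\0$, and then $X^*=X-\{\0\}$. We write $x\prec y$ if $x<y$ and the open interval $(x,y)$ is empty. The space is {\em catenary} if, for all $x\leq y$, the maximal chains of $[x,y]$ have a common length $\ell(x,y)$. A {\em rank function} is a map $\rho\colon X\to\ZZ$ with $\rho(y)=\rho(x)+1$ for $x\prec y$; that is, $-\rho$ is a codimension function. Homotopical statements refer to order complexes. We denote by $\A^N$ the poset of subsets of a set with $N$ elements.

\subsection{Modules}
Throughout, $\OO$ is a sheaf of commutative rings on $X$ whose stalks are noetherian and nonzero. We denote by $D(X)$ the derived category of $\OO$-modules. Its subcategory $D_c(X)$ consists of the complexes $F$ such that every $H^i(F)_x$ is finitely generated over $\OO_x$, and $D^b_c(X)$ of the bounded ones among them. The same notation is used for rings.

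An $\OO_x$-module $M$ defines two $\OO$-modules. The first, $M_{\{x\}}$, has stalk $M$ at $x$ and $0$ elsewhere. The second, $M_{C_x}$, is constant with value $M$ on $C_x$ and is $0$ elsewhere. Put $\Gamma_xF=\ker(F_x\to\Gamma(U_x^*,F))$. Then
\begin{equation}\label{adj}
\begin{aligned}
\HHom(F,M_{C_x})&=\Hom_{\OO_x}(F_x,M)_{C_x},\\
\HHom(M_{\{x\}},F)&=\Hom_{\OO_x}(M,\Gamma_xF)_{C_x}.
\end{aligned}
\end{equation}
In particular $M\mapsto M_{C_x}$ and $\Gamma_x$ preserve injectives. Local cohomology may be computed on the underlying abelian sheaf. Hence \cite[Prop.~2.5]{ST}, tensored with an $\OO_y$-module $N$, gives
\begin{equation}\label{loccoh}
H^i(\RR\Gamma_x(N_{\{y\}}))=\widetilde H^{i-2}((x,y),N)\qquad (x<y).
\end{equation}

\begin{lem}\label{inj}
Every injective $\OO$-module $I$ is isomorphic to $\bigoplus_x(\Gamma_xI)_{C_x}$.
\end{lem}

\begin{proof}
Since $\Gamma_xI$ is injective, there are retractions $I_x\to\Gamma_xI$. They define a morphism $I\to\bigoplus_x(\Gamma_xI)_{C_x}$ which is an isomorphism on each $\Gamma_x$. Both sheaves are flasque, and $0\to\Gamma_xF\to F_x\to\Gamma(U_x^*,F)\to0$ is exact for flasque $F$. The result follows by descending induction on $x$.
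\end{proof}

\subsection{Residual complexes}
A {\em residual complex} over a noetherian ring $A$ is a bounded complex $K$ of injective modules, with finitely generated cohomology, in which each injective hull $E(A/\p)$ occurs exactly once. We denote by $\phi_K(\p)$ the degree in which it occurs. We shall use the following facts (\cite[Chs.~V, VI]{H}).
\begin{enumerate}
\item[(R1)] Residual complexes are the minimal injective resolutions of dualizing complexes. A quasi-isomorphism between them is an isomorphism. The functor $\Hom_A(-,K)$ preserves $D_c(A)$, and every object of $D_c(A)$ is reflexive.
\item[(R2)] $K$ has no nonzero graded endomorphism of negative degree, and its ring of chain endomorphisms is $A$.
\item[(R3)] On each connected component of $\Spec A$, two residual complexes differ by a shift and an invertible module.
\item[(R4)] If $A\to B$ is finite, then $\Hom_A(B,K)$ is residual over $B$, and its function $\phi$ is the pull-back of $\phi_K$.
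\end{enumerate}
By duality and Nakayama's lemma one also has:
\begin{enumerate}
\item[(R5)] If $A$ has a dualizing complex, $E\in D^b_c(A)$ and $\RR\Hom_A(A/\m,E)=0$ for every maximal ideal $\m$, then $E=0$.
\end{enumerate}

Let $A\to B$ be finite and let $K,K'$ be residual over $A,B$. An $A$-linear chain map $K'\to K[m]$ is called a {\em trace} if its adjoint $K'\to\Hom_A(B,K)[m]$ is an isomorphism. We compose such maps as graded maps. A composite of traces is a trace.

\begin{lem}\label{point}
Let $K\in D^b_c(A)$ and $M^\dagger=\RR\Hom_A(M,K)$. Assume that, for every $M\in D_c(A)$, one has $M^\dagger\in D_c(A)$ and $M\overset\sim\to M^{\dagger\dagger}$. Then $K$ is a dualizing complex.
\end{lem}

\begin{proof}
Let $k=A/\m$, with $\m$ maximal. Then $k^\dagger$ is a complex of $k$-vector spaces and $k=k^{\dagger\dagger}=\RR\Hom_k(k^\dagger,k^\dagger)$. Hence $k^\dagger=k[-n_\m]$ for some integer $n_\m$, and $K_\m$ is dualizing, of injective dimension $n_\m$ (\cite[V.3.4]{H}). It remains to bound the $n_\m$ from above. If $n_{\m_1}<n_{\m_2}<\cdots$, then $M=\bigoplus_i(A/\m_i)[-n_{\m_i}]$ lies in $D_c(A)$, but $M^\dagger=\prod_iA/\m_i$ does not.
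\end{proof}

\section{Intervals and the class $w(X)$}\label{sec-int}

Let $X$ be catenary and let $k$ be a field or $\ZZ$. The interval $(x,y)$ is a {\em homological sphere over $k$} if its reduced homology with coefficients in $k$ is $k$ in degree $\ell(x,y)-2$ and zero in the other degrees. It is then a homological sphere over $\QQ$, because the rational Betti numbers are at most those over $k$ and have the same alternating sum. In this section we assume that all intervals are homological spheres over $\QQ$.

An interval of length two is then a {\em diamond} $x\prec a,b\prec y$. Two maximal chains of $[x,y]$ are {\em adjacent} if they differ in exactly one element. Any two maximal chains are joined by a sequence of adjacent ones. Indeed, by induction this holds for two chains sharing a point of $(x,y)$, and $(x,y)$ is connected when $\ell(x,y)\geq3$.

A top dimensional cycle of $(x,y)$ has opposite coefficients on adjacent chains. Therefore there is a function $s_{xy}$ from the maximal chains of $[x,y]$ to $\{\pm1\}$ taking opposite values on adjacent chains, and it is unique up to sign. We fix these functions, with $s_{xy}=1$ when $\ell(x,y)\leq1$. For $x\leq y\leq z$ there is a sign $w_{xyz}$ such that
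\[s_{xz}(c\cup c')=w_{xyz}\,s_{xy}(c)\,s_{yz}(c')\]
for all maximal chains $c$ of $[x,y]$ and $c'$ of $[y,z]$. From the definition,
\begin{equation}\label{cocycle}
w_{xyz}w_{xzu}=w_{xyu}w_{yzu},\qquad w_{xay}=-w_{xby}\ \text{ for a diamond }x\prec a,b\prec y.
\end{equation}

\begin{defn}
We denote by $w(X)\in H^2(X,\{\pm1\})$ the class of the cocycle $(w_{xyz})$.
\end{defn}

Another choice of the $s_{xy}$ changes the cocycle by a coboundary. If $Y\subseteq X$ is locally closed, then $w(Y)$ is the restriction of $w(X)$.

\begin{lem}\label{signs}
Let $K_x$, $x\in X$, be abelian groups and let $t_{xy}\colon K_y\to K_x$, $x\prec y$, be homomorphisms. The following conditions are equivalent.
\begin{enumerate}
\item The $t_{xy}$ {\em anticommute}: $t_{xa}t_{ay}+t_{xb}t_{by}=0$ for every diamond.
\item The family extends to all $x\leq y$ so that $t_{xx}=1$ and
\begin{equation}\label{mult} t_{xy}t_{yz}=w_{xyz}t_{xz}.\end{equation}
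\end{enumerate}
\end{lem}

\begin{proof}
Assume (1). Let $t_c$ be the composite along a maximal chain $c$ of $[x,y]$. Then $s_{xy}(c)t_c$ is the same for adjacent chains, hence for all $c$. Calling it $t_{xy}$, we obtain \eqref{mult}. The converse follows from \eqref{cocycle}.
\end{proof}

In particular, $w(X)=0$ if and only if there are anticommuting signs $\epsilon_{xy}=\pm1$, $x\prec y$. The next lemma is the usual computation of cellular homology.

\begin{lem}\label{cellular}
Let $X$ be local, with all its intervals homological spheres over a field $k$, and let $\epsilon_{xz}\in k^\times$, $x\prec z$, anticommute. Consider the complex $\bigoplus_{z\in X}k\cdot z$, with $z$ in degree $\ell(\0,z)$ and $\partial z=\sum_{x\prec z}\epsilon_{xz}\,x$. Its $i$-th homology is $\widetilde H_{i-1}(X^*,k)$. In particular, it is acyclic if $X=[\0,y]$ with $y\neq\0$.
\end{lem}

\begin{proof}
In the augmented simplicial chain complex of $X^*$, let $c_\0$ be the empty simplex and put
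\[c_z=\sum_{\0\prec z_1\prec\dots\prec z_m=z}\epsilon_{\0 z_1}\cdots\epsilon_{z_{m-1}z_m}\,[z_m,\dots,z_1].\]
The faces omitting some $z_i$ with $i<m$ cancel in pairs, so $\partial c_z=\sum_{x\prec z}\epsilon_{xz}c_x$. Thus $z\mapsto c_z$ is a chain map. Filter its source by $\ell(\0,z)$, and its target by the value of $\ell(\0,-)$ on the largest vertex. The graded piece of the target belonging to $z$ is a shift of the augmented chain complex of $(\0,z)$. Its homology is a line in the top degree, spanned by the nonzero cycle $c_z$. Hence the map is a quasi-isomorphism.
\end{proof}

\section{Canonical complexes}\label{sec-can}

\begin{defn}\label{def-can}
Let $\Omega\in D^b_c(X)$ and $D=\RR\HHom(-,\Omega)$. We say that $\Omega$ is a {\em canonical complex} if, for every $F\in D_c(X)$, one has $D(F)\in D_c(X)$ and $F\to D(D(F))$ is an isomorphism. We say that $(X,\OO)$ is {\em dualizable} if it has a canonical complex.
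\end{defn}

\begin{rem}
For $\OO=\ZZ$ the condition $D(F)\in D_c(X)$ is automatic (\cite[Prop.~1.10]{ST}), so this is the definition of \cite{ST}. When $X$ is a point it is Grothendieck's definition, by Lemma \ref{point}. As in \cite{ST}, the restriction of a canonical complex to an open subset is canonical, and $\RR\Hom(F,G)=\RR\Hom(D(G),D(F))$ for $F,G\in D_c(X)$.
\end{rem}

From now on, (a), (b) and (c) denote the conditions so labelled in the Introduction. If (b) and (c) hold and $k=\OO_y/\m$, then all intervals of $C_y$ are homological spheres over $k$. Indeed, for $z\leq y$ the preimage of $\m$ in $\OO_z$ is maximal, and $k$ is an extension of its residue field.

\subsection{Structure of canonical complexes}

\begin{defn}
Assume (b) and (c). A {\em residual system} $(K,t)$ on $(X,\OO)$ consists of a residual complex $K_x$ over $\OO_x$ for each $x$, and of anticommuting traces $t_{xy}\colon K_y\to K_x[1]$ for $x\prec y$.
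\end{defn}

By \eqref{adj}, a morphism $N_{C_y}\to M_{C_x}$ is an $\OO_x$-linear map $N\to M$ if $x\leq y$, and is zero otherwise. So a residual system defines a bounded complex of injective $\OO$-modules
\[\Omega(K,t)=\bigoplus_{x\in X}(K_x)_{C_x},\]
whose differential is the sum of the differentials of the $K_x$ and of the $t_{xy}$, $x\prec y$.

\begin{thm}[Structure of canonical complexes]\label{structure}
If $(X,\OO)$ is dualizable, then {\rm(a), (b), (c)} hold. If they hold, the canonical complexes are, up to isomorphism in $D(X)$, exactly the complexes $\Omega(K,t)$.
\end{thm}

\begin{proof}
We begin with a general remark. Let $\Omega$ be a bounded below complex of injectives and $K_x=\Gamma_x\Omega$. For a complex $M$ of $\OO_x$-modules put $M^\dagger=\Hom_{\OO_x}(M,K_x)$. By \eqref{adj},
\begin{equation}\label{dualsky} D(M_{\{x\}})=(M^\dagger)_{C_x}.\end{equation}
Thus $D(D(M_{\{x\}}))$ is supported on $C_x$, and the reflexivity morphism of $M_{\{x\}}$ has stalk $M\to M^{\dagger\dagger}$ at $x$.

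Let $\Omega$ be canonical. We represent it by a minimal injective resolution, so that the cycles are essential in each $\Omega^i$.

\smallskip
{\em Conditions {\rm(a)} and {\rm(b)}.} The complex $K_x=\OO_x^\dagger$ has bounded cohomology. By \eqref{dualsky} and Lemma \ref{point} it is dualizing. If $N$ is a nonzero submodule of $K_x^i$, then $N_{\{x\}}$ is a nonzero submodule of $\Omega^i$, so $N$ contains a nonzero cycle. Therefore $K_x$ is minimal, hence residual. Moreover
\begin{equation}\label{dualK} D((K_y)_{\{y\}})=(\OO_y)_{C_y}\end{equation}
belongs to $D_c(X)$, so $\OO_y$ is finite over $\OO_x$ for $x<y$.

\smallskip
{\em Condition {\rm(c)}.} Let $k=\OO_y/\m$. For $z\leq y$, the complex $\Hom_{\OO_z}(k,K_z)$ is residual over $k$, so it is a line placed in some degree $\phi(z)$. Let $x<z\leq y$. Working on $U_x$, we have $\OO_x$-linear isomorphisms
\begin{align*}
\RR\Gamma_x(k_{\{z\}})&=\RR\Hom((\OO_x)_{\{x\}},k_{\{z\}})\\
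&=\RR\Hom(k_{C_z}[-\phi(z)],(K_x)_{C_x})\simeq k[\phi(z)-\phi(x)].
\end{align*}
Compare lengths in \eqref{loccoh}. The reduced cohomology of $(x,z)$ over $k$ is a line in degree $\phi(x)-\phi(z)-2$. For $x\prec z$ this gives $\phi(x)=\phi(z)+1$. Hence all maximal chains of $[x,y]$ have length $\phi(x)-\phi(y)$, and (c) follows.

\smallskip
{\em The differential.} By Lemma \ref{inj}, $\Omega=\bigoplus(K_x)_{C_x}$ as a graded module. Its differential has components $d_{xy}\colon K_y\to K_x$, $x\leq y$, and $d_{xx}$ is the differential of $K_x$.

Let $x\prec y$. Since $d^2=0$, $d_{xy}$ is a chain map $K_y\to K_x[1]$. By \eqref{adj}, the stalk at $x$ of $D((\OO_y)_{C_y})$ is a shift of the cone of its adjoint. This stalk is acyclic, by \eqref{dualK} and reflexivity. So $d_{xy}$ is a trace, by (R1). Composing these traces, we get $K_y\simeq\Hom_{\OO_x}(\OO_y,K_x)[\ell(x,y)]$ for all $x<y$. Then $d_{xy}$ corresponds to a graded endomorphism of $K_y$ of degree $1-\ell(x,y)$, and it vanishes for $\ell(x,y)\geq2$ by (R2). Now $d^2=0$ says that the $d_{xy}$, $x\prec y$, anticommute. Thus $\Omega$ comes from a residual system.

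\smallskip
{\em The converse.} Let $\Omega=\Omega(K,t)$. By (b), (R1) and \eqref{dualsky}, $D(M_{\{y\}})\in D_c(X)$ for $M\in D_c(\OO_y)$. Every $F\in D_c(X)$ has a finite filtration with quotients of the form $M_{\{y\}}$. Hence $D$ preserves $D_c(X)$, and $\Omega=D(\OO)\in D^b_c(X)$. It also suffices to prove reflexivity for $M_{\{y\}}$. This holds at $y$ by (R1). It remains to show that $D(N_{C_y})_p$ is acyclic for $p<y$, where $N=M^\dagger$. By \eqref{adj},
\[D(N_{C_y})_p=\Hom_{\OO_y}(N,E),\qquad E=\bigoplus_{x\in[p,y]}\Hom_{\OO_x}(\OO_y,K_x).\]
Here $E$ is a bounded complex of injective $\OO_y$-modules with finitely generated cohomology. Let $k=\OO_y/\m$. The complex $\Hom_{\OO_y}(k,E)$ is the sum of the lines $\Hom_{\OO_x}(k,K_x)$, $x\in[p,y]$. Its differential is given by the maps induced by the traces, which are anticommuting isomorphisms. By Lemma \ref{cellular} it is acyclic. By (R5), $E$ is acyclic, hence contractible.
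\end{proof}

\subsection{The obstruction classes}\label{obstr}
Assume (a), (b), (c) and choose a residual complex $K_x$ over each $\OO_x$. Let $\Zc$ be the sheaf on $X$ whose stalk at $x$ is the group of locally constant functions $\Spec\OO_x\to\ZZ$. For $x<y$, the function
\[n_{xy}=\phi_{K_y}-\phi_{K_x}|_{\Spec\OO_y}+\ell(x,y)\]
lies in $\Zc_y$, by (R3) and (R4). These functions form a $1$-cocycle. Its class
\[o_1(X,\OO)\in H^1(X,\Zc)\]
does not depend on the $K_x$. It vanishes exactly when the $K_x$ can be chosen with all $n_{xy}=0$. Such a choice will be called {\em normalized}.

\begin{defn}
A {\em twisting} of $(X,\OO)$ is a family of invertible $\OO_y$-modules $L_{xy}$, $x<y$, with associative isomorphisms $\mu_{xyz}\colon L_{xy}\otimes_{\OO_y}L_{yz}\to L_{xz}$. Any family of invertible $\OO_x$-modules $M_x$ defines a twisting $(M_x\otimes_{\OO_x}M_y^{-1})$. We denote by $\Tw(X,\OO)$ the group of isomorphism classes of twistings under tensor product, modulo those of this form.
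\end{defn}

Taking $L_{xy}=\OO_y$ gives a homomorphism $H^2(X,\OO^\times)\to\Tw(X,\OO)$. It is an isomorphism if the rings $\OO_x$ have trivial Picard groups, for example if they are local.

Let the $K_x$ be normalized, and let $L_{xy}$ be the $\OO_y$-module of $\OO_x$-linear chain maps $K_y\to K_x[\ell(x,y)]$. By (R2)--(R4), $L_{xy}$ is invertible and evaluation is an isomorphism
\[K_y\otimes L_{xy}\overset\sim\to\Hom_{\OO_x}(\OO_y,K_x)[\ell(x,y)].\]
Consequently the traces are the generators of $L_{xy}$, and composition of maps defines associative isomorphisms $\mu_{xyz}$. We put
\[o_2(X,\OO)=\big[(L_{xy},\,w_{xyz}\mu_{xyz})\big]\in\Tw(X,\OO).\]
Any other normalized choice is obtained by two operations. One is a shift by a global section of $\Zc$, which does not change $(L,\mu)$. The other replaces each $K_x$ by $K_x\otimes M_x$, which multiplies $(L,\mu)$ by $(M_x\otimes M_y^{-1})$. So $o_2$ is well defined when $o_1=0$.

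\begin{thm}[Existence of canonical complexes]\label{existence}
$(X,\OO)$ is dualizable if and only if {\rm(a), (b), (c)} hold, $o_1(X,\OO)=0$ and $o_2(X,\OO)=0$.
\end{thm}

\begin{proof}
By Theorem \ref{structure} we may assume (a), (b), (c), and we must decide whether a residual system exists. By Lemma \ref{signs}, a residual system is the same as a normalized choice of the $K_x$ together with generators $t_{xy}\in L_{xy}$ satisfying \eqref{mult}. Such generators are an isomorphism of $(L,w\mu)$ with the trivial twisting. A normalized choice exists if and only if $o_1=0$. As it varies, $(L,w\mu)$ runs through all representatives of $o_2$.
\end{proof}

\begin{cor}\label{constant}
\begin{enumerate}
\item If $X$ is local, then $(X,\OO)$ is dualizable if and only if {\rm(a), (b), (c)} hold.
\item Let $R$ be a nonzero noetherian ring. Then $(X,R)$ is dualizable if and only if $R$ has a dualizing complex, $X$ has a rank function, all intervals are homological spheres over every field $R/\m$, and $w(X)$ has trivial image in $H^2(X,R^\times)$.
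\item $(X,\ZZ)$ is dualizable if and only if $X$ has a rank function, all intervals are homological spheres over $\ZZ$, and $w(X)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that (c) holds and that $\OO$ is a sheaf of finite algebras over a ring $R$ with residual complex $K$. For $K_x=\Hom_R(\OO_x,K)$ one has $n_{xy}=\ell(x,y)$. If $\rho$ is a rank function, the complexes $K_x[\rho(x)]$ are normalized. The transposes of the maps $\OO_x\to\OO_y$ are then generators of the $L_{xy}$, closed under composition. So $o_2$ is the image of $w(X)$.

For (1), take $R=\OO_\0$ and $\rho=\ell(\0,-)$. One has $w(X)=0$ because $X$ is contractible.

In (2), $\Zc$ is a nonzero constant free sheaf. So $o_1=0$ if and only if $\ell$ is an integral coboundary, that is, if and only if $X$ has a rank function. In that case $o_2=0$ means that there are invertible $R$-modules $M_x$ and isomorphisms $t_{xy}\colon M_y\to M_x$ satisfying \eqref{mult}. On each connected component of $X$ we may identify all the $M_x$ with one of them. The $t_{xy}$ become units, and \eqref{mult} says that $w$ is a coboundary over $R^\times$. Finally, (3) is the case $R=\ZZ$.
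\end{proof}

\begin{ex}
Let $X$ consist of a diamond $x\prec a,b\prec y$ and two more points $u,v$, with $x\prec u$, $v\prec u$ and $v\prec y$. Its intervals are spheres, but it has no rank function. So it is not dualizable over any constant ring. It does carry a dualizable sheaf of regular domains. Let $k=\QQ(s_1,s_2,\dots)$ and $A=k[s]_{(s)}[T]$. The maximal ideals $(s,T)$ and $(sT-1)$ have heights $2$ and $1$, and both residue fields are isomorphic to $k$. Put $\OO_v=A$ and $\OO_p=k$ for $p\neq v$, using these two quotients for $\OO_v\to\OO_u$ and $\OO_v\to\OO_y$ respectively. Then $K_v\simeq A$, $K_x=k[-2]$, $K_a=K_b=K_u=k[-1]$ and $K_y=k$ form a residual system, once a sign is placed on one edge of the diamond.
\end{ex}

\section{Gorenstein sheaves of rings}\label{sec-gor}

\begin{lem}\label{finite}
Let $\Omega$ be a canonical complex on $(X,\OO)$ and let $\mathcal A$ be an $\OO$-algebra with each $\mathcal A_x$ nonzero and finite over $\OO_x$. Then $\RR\HHom_\OO(\mathcal A,\Omega)$ is a canonical complex on $(X,\mathcal A)$.
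\end{lem}

\begin{proof}
Take $\Omega=\Omega(K,t)$. Then $\Omega'=\HHom_\OO(\mathcal A,\Omega)$ is a bounded complex of injective $\mathcal A$-modules, and $\HHom_{\mathcal A}(F,\Omega')=\HHom_\OO(F,\Omega)$, compatibly with the reflexivity morphisms. Finite generation means the same over $\mathcal A_x$ and over $\OO_x$.
\end{proof}

We need two lemmas on rings. The first adjusts Kawasaki's theorem to a given dualizing complex and a given degree.

\begin{lem}\label{kawasaki}
Let $K$ be a residual complex over $A$ with $H^i(K)=0$ for $i<-n$. There are a noetherian ring $G$, a surjection $G\to A$ whose kernel lies in the Jacobson radical, and a residual complex $K_G$ over $G$, such that $\Hom_G(A,K_G)\simeq K$ and $H^i(K_G)=0$ for $i\neq-n$.
\end{lem}

\begin{proof}
We may assume that $\Spec A$ is connected. By \cite[Cor.~1.4]{K}, a noetherian ring with a dualizing complex is a quotient of a finite dimensional Gorenstein ring; write $A=G/J$ accordingly. By (R3),
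\[K\simeq\RR\Hom_G(A,G)\otimes_AL\,[m]\]
for an invertible $A$-module $L$ and an integer $m$. Adjoining to $G$ a variable that maps to $0$ raises $m$ by one, so we may assume $m\geq n$. By hypothesis $\Ext^j_G(A,G)=0$ for $j<m-n$, so $J$ contains a regular sequence of length $m-n$. Dividing by it, we reach $m=n$.

Now replace $G$ by its $J$-adic completion. It is still Gorenstein of finite dimension, and $\RR\Hom_G(A,G)$ is unchanged. Moreover $J$ lies in the Jacobson radical and $L$ lifts to an invertible $G$-module $L'$. Let $K_G$ be the minimal injective resolution of $L'[n]$.
\end{proof}

The second lemma is a form of the results of Facchini and Ogoma (\cite{Fa}, \cite{O}). We deduce it from the patching of flat modules.

\begin{lem}\label{patch}
Let $A\to B$ be a finite map and $G\to B$ a surjection of noetherian rings, and let $P=A\times_BG$. Let $K_A,K_B,K_G$ be residual complexes with traces $K_B\to K_A$ and $K_B\to K_G$, and let $K$ be the push-out of these two maps. Then $P$ is noetherian, $K$ is residual over $P$, and $K_A\overset\sim\to\Hom_P(A,K)$.
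\end{lem}

\begin{proof}
Let $J$ be the kernel of $G\to B$; it is also the kernel of the surjection $P\to A$. The image of $P$ in $G$ contains $J$, and $G/J$ is finite over $A$. So $A\times G$ is finite over its subring $P$, which is noetherian by the Eakin--Nagata theorem. The map $K_B\to K_G$ is injective, and the exact sequence $0\to K_B\to K_A\oplus K_G\to K\to0$ shows that $K$ has finitely generated cohomology.

Write $E^+=\Hom_\ZZ(E,\QQ/\ZZ)$. Over a noetherian ring one has $\Tor_j(M,E^+)=\Ext^j(M,E)^+$ for finitely generated $M$. In particular $E$ is injective if and only if $E^+$ is flat. Thus $(K_A^i)^+$ and $(K_G^i)^+$ are flat modules whose base changes to $B$ are identified with $(K_B^i)^+$, and $(K^i)^+$ is their fibre product. By \cite[Th.~2.2]{Fe}, such a fibre product of flat modules is flat over $P$, and its base changes to $A$ and $G$ are the given modules. Therefore $K^i$ is injective and $K_A=\Hom_P(A,K)$.

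If $\p\supseteq J$, the last equality shows that $E(P/\p)$ occurs exactly once in $K$. Otherwise choose $f\in J-\p$. Then $P_f=G_f$ and $K_f=(K_G)_f$, and the same conclusion holds.
\end{proof}

The next proposition enlarges the ring at one point while keeping a residual system. It changes only the rings at that point and below it.

\begin{prop}\label{step}
Let $(K,t)$ be a residual system on $(X,\OO)$ with $H^i(K_x)=0$ for all $x$ and all $i<-n$. Let $y\in X$. There are a surjection $\OO'\to\OO$ and a residual system $(K',t')$ on $(X,\OO')$ such that:
\begin{enumerate}
\item $\HHom_{\OO'}(\OO,\Omega(K',t'))=\Omega(K,t)$;
\item $\OO'_x=\OO_x$ and $K'_x=K_x$ for $x\not\leq y$;
\item $H^i(K'_x)=0$ for all $x$ and all $i<-n$, and $H^i(K'_y)=0$ for $i\neq-n$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{kawasaki} to $K_y$. We obtain $\OO_y=G/J$ and $K_y=\Hom_G(\OO_y,K_G)\subseteq K_G$. Extend $t$ to all pairs as in Lemma \ref{signs}. For $x\not\leq y$ define $\OO'_x$ and $K'_x$ by (2). For $x\leq y$ put $\OO'_x=\OO_x\times_{\OO_y}G$, and let $K'_x$ be the push-out of
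\[K_x\overset{t_{xy}}\longleftarrow K_y[-\ell(x,y)]\hookrightarrow K_G[-\ell(x,y)].\]
The rings form a sheaf $\OO'$, with an exact sequence $0\to J_{C_y}\to\OO'\to\OO\to0$. By Lemma \ref{patch}, $\OO'_x$ is noetherian, $K'_x$ is residual, and
\begin{equation}\label{sub} K_x=\Hom_{\OO'_x}(\OO_x,K'_x)\subseteq K'_x.\end{equation}
The exact sequence shows that $\OO'$ satisfies (b). The elements of $1+J$ have inverses in $1+J$, so $\OO'_x$ and $\OO_x$ have the same maximal ideals and residue fields. Hence $\OO'$ satisfies (c).

Let $x\prec z$. We define $t'_{xz}\colon K'_z\to K'_x[1]$, extending $t_{xz}$. If $z\not\leq y$, then $K'_z=K_z$ and there is nothing to add. If $z\leq y$, we define it on the second term of the push-out as
\[w_{xzy}\cdot\mathrm{id}\colon K_G[-\ell(z,y)]\to K_G[-\ell(x,y)][1].\]
The two definitions agree on $K_y$ because $t_{xz}t_{zy}=w_{xzy}t_{xy}$.

These maps anticommute. Indeed, let $x\prec a,b\prec z$ be a diamond. The map $t'_{xa}t'_{az}+t'_{xb}t'_{bz}$ vanishes on $K_z$. If $z\leq y$, it acts on $K_G$ by the integer
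\[w_{xay}w_{azy}+w_{xby}w_{bzy}=(w_{xaz}+w_{xbz})\,w_{xzy}=0,\]
where we have used \eqref{cocycle}.

They are also traces. Apply $\Hom_{\OO'_z}(\OO_z,-)$ to the adjoint $K'_z\to\Hom_{\OO'_x}(\OO'_z,K'_x)[1]$. By \eqref{sub} the result is the adjoint of $t_{xz}$, which is an isomorphism. Every maximal ideal of $\OO'_z$ comes from $\OO_z$, so the adjoint of $t'_{xz}$ is an isomorphism by (R5) and (R1).

Property (1) follows from \eqref{sub} and \eqref{adj}. For (3), note that $K'_y=K_G$, and that for $x\leq y$
\[K'_x/K_x=(K_G/K_y)[-\ell(x,y)]=\RR\Hom_G(J,K_G)[-\ell(x,y)]\]
has no cohomology in degrees less than $-n$.
\end{proof}

\begin{thm}[Sharp's conjecture on finite posets]\label{sharp}
$(X,\OO)$ is dualizable if and only if there is a surjection $\GG\to\OO$ with $\GG$ a Gorenstein sheaf of rings on $X$. More precisely, let $\Omega$ be a canonical complex. For every sufficiently large $n$ one can choose $\GG$ so that $\Omega\simeq\RR\HHom_\GG(\OO,\GG)[n]$.
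\end{thm}

\begin{proof}
A quotient of a Gorenstein sheaf is dualizable by Lemma \ref{finite}. Conversely, write $\Omega=\Omega(K,t)$ and choose $n$ such that no $K_x$ has cohomology below degree $-n$. List the points as $y_1,\dots,y_r$, with $y_i\not\leq y_j$ for $i<j$. Apply Proposition \ref{step} to $y_1,\dots,y_r$ in turn. By (2), the complex obtained at $y_i$ is not changed by the later steps.

We end with a surjection $\OO'\to\OO$ and a residual system $(K',t')$ in which every $K'_x$ has cohomology only in degree $-n$. The complex $\Omega(K',t')$ has a finite filtration with quotients $(K'_x)_{C_x}$. It is therefore isomorphic to $\omega[n]$ for an $\OO'$-module $\omega$ with finitely generated stalks. This module is a canonical complex by Theorem \ref{structure}, and $\RR\HHom_{\OO'}(\OO,\omega)[n]\simeq\Omega$.

Let $\GG=\OO'\oplus\omega$, with $\omega$ an ideal of square zero. By Lemma \ref{finite}, $\RR\HHom_{\OO'}(\GG,\omega)$ is a canonical complex on $(X,\GG)$. By reflexivity $\RR\HHom_{\OO'}(\omega,\omega)=\OO'$, so this complex is the sheaf $\omega\oplus\OO'$. As a $\GG$-module it is free, with basis the projection $\GG\to\omega$. Hence $\GG$ is Gorenstein. Finally, $\RR\HHom_\GG(\OO,\GG)=\RR\HHom_{\OO'}(\OO,\omega)$ by adjunction.
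\end{proof}

\begin{rem}
For $\OO=\ZZ$ there is an explicit choice. Let $\rho$ be a rank function with $0\leq\rho\leq n$. Put $R=\ZZ[T_1,\dots,T_n]$ and $\OO'_x=R/(T_1,\dots,T_{\rho(x)})$. The complexes $\RR\Hom_R(\OO'_x,R)[\rho(x)]$ all lie in degree $0$, and anticommuting signs make them a residual system. The last part of the proof then applies.
\end{rem}

\section{Duality and Cohen--Macaulayness}\label{sec-CM}

\subsection{Duality}
Fix a canonical complex $\Omega=\Omega(K,t)$. Suppose for a moment that $\OO$ is a sheaf of finite algebras over a ring $R$ with residual complex $K_R$. By (R3), $K_x=\Hom_R(\Lambda_x,K_R)$, where $\Lambda_x$ is an invertible $\OO_x$-module, shifted on each component of $\Spec\OO_x$. By (R2), for $x\prec y$ the trace $t_{xy}$ is the transpose of a unique map $\lambda_{xy}\colon\Lambda_x\to\Lambda_y[1]$, and these maps anticommute. For a complex $F$ we define
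\[\Gamma_c(X,F)=\bigoplus_{x\in X}F_x\otimes_{\OO_x}\Lambda_x.\]
Its differential is formed, with the usual signs, from that of $F$ and from the restriction maps tensored with the $\lambda_{xy}$. We denote its cohomology by $H^i_c(X,F)$.

\begin{prop}\label{duality}
\begin{enumerate}
\item For $x\in X$ and $F\in D_c(X)$, one has
\[\RR\Hom_{U_x}(F|_{U_x},\Omega|_{U_x})=\RR\Hom_{\OO_x}(\RR\Gamma_xF,K_x).\]
\item If $\OO$ is finite over $R$ as above, then for $F\in D(X)$ one has
\[\RR\Hom_X(F,\Omega)=\RR\Hom_R(\Gamma_c(X,F),K_R).\]
\item If $Y\subseteq X$ is closed, then $\RR\underline\Gamma_Y\Omega$ is the canonical complex of $(Y,\OO|_Y)$ defined by the restriction of $(K,t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On $U_x$ one has
\[\RR\Gamma_xF=\RR\Hom((\OO_x)_{\{x\}},F)=\RR\Hom(D(F),(K_x)_{C_x})=(D(F)_x)^\dagger,\]
and we apply $\dagger$. (2) By \eqref{adj}, $\Hom_X(F,\Omega)=\bigoplus_x\Hom_R(F_x\otimes\Lambda_x,K_R)$, and the differentials correspond. (3) The sheaf $\underline\Gamma_Y(M_{C_x})$ is $M_{C_x}$ if $x\in Y$, and $0$ otherwise.
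\end{proof}

\subsection{Cohen--Macaulay spaces}
Now let $\OO=\ZZ$. The space $X$ is {\em locally dualizable} if it is catenary and its intervals are homological spheres over $\ZZ$. This property passes to opposite spaces, to locally closed subspaces and to products (\cite[Cor.~4.17, Prop.~4.24]{ST}). The space is {\em Cohen--Macaulay} if, in addition, $\widetilde H_i(U_x^*,\ZZ)=0$ for all $x$ and all $i\neq\dim U_x^*$ (\cite[Cor.~5.20]{ST}). Then each $U_x$ is pure (\cite[Thm.~5.18]{ST}), so $\rho(x)=\dim X-\dim U_x$ is a rank function. Given anticommuting signs $\epsilon$, we define $H^i_c$ with $\Lambda_x=\ZZ[-\rho(x)]$ and $\lambda=\epsilon$.

\begin{thm}\label{CM}
An $n$-dimensional Cohen--Macaulay space $X$ is dualizable if and only if $w(X)=0$. In that case, the canonical complex defined by anticommuting signs $\epsilon$ is $\omega_X[n]$ for a sheaf $\omega_X$, and the following hold.

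\smallskip
{\rm\bf(A)} There are exact sequences
\begin{gather*}
0\to\Ext^1_\ZZ(H_c^{n+1-i}(X,F),\ZZ)\to\Ext^i_X(F,\omega_X)\to\Hom_\ZZ(H_c^{n-i}(X,F),\ZZ)\to0,\\
0\to\Ext^1_\ZZ(\Ext_X^{n+1-i}(F,\omega_X),\ZZ)\to H^i_c(X,F)\to\Hom_\ZZ(\Ext_X^{n-i}(F,\omega_X),\ZZ)\to0,
\end{gather*}
the first for $F\in D(X)$ and the second for $F\in D_c(X)$.

\smallskip
{\rm\bf(B)} If $X$ is local, then $H^i_c(X,-)=H^i_\0(X,-)$ and $H^i_c(X^*,-)=H^i(X^*,-)$.

\smallskip
{\rm\bf(C)} Let $Y\subseteq X$ be a Cohen--Macaulay closed subset such that $\dim U_x-\dim(U_x\cap Y)=d$ for all $x\in Y$. Define $\omega_Y$ by the restriction of $\epsilon$. Then $H^i_Y(X,\omega_X)=H^{i-d}(Y,\omega_Y)$.
\end{thm}

By (B), the sequences of (A) for a local space $X$ and for $X^*$ are those of \cite[Thm.~5.24 (A), (B)]{ST}.

\begin{proof}
The first claim is Corollary \ref{constant}. The stalk $\Omega_x$ is the complex $\bigoplus_{z\geq x}\ZZ[\rho(z)]$ with differential $\epsilon$. By Lemma \ref{cellular}, after tensoring with any field its cohomology lies in degree $-n$. So the same holds over $\ZZ$.

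(A) follows from Proposition \ref{duality}(2), its dual, and universal coefficients. (C) follows from Proposition \ref{duality}(3), because $\rho(x)=n-d-\dim(U_x\cap Y)$ on $Y$.

For (B), write $\Gamma_c(X,F)=\Hom_X(P,F)$, where $P=\bigoplus_x\ZZ_{U_x}[\rho(x)]$ has differential $\epsilon$. For $y\neq\0$ the stalk $P_y$ is acyclic over every field by Lemma \ref{cellular}, hence acyclic. So $P$ is a projective resolution of $\ZZ_{\{\0\}}$. Deleting its term $\ZZ_X$ and shifting by one gives a projective resolution of $\ZZ_{X^*}$.
\end{proof}

\subsection{Dependence on the coefficients}
For an integer $e\geq0$, we say that a ring $R$ satisfies $(P_e)$ if $-1$ is a $2^e$-th power in $R$. We say that it satisfies $(P_\infty)$ if $-1=1$ in $R$.

\begin{thm}\label{arith}
Let $X$ be a locally dualizable space with a rank function. There is $e\in\{0,1,\dots,\infty\}$ such that, for every nonzero noetherian ring $R$ with a dualizing complex, $(X,R)$ is dualizable if and only if $R$ satisfies $(P_e)$. Every value of $e$ occurs for some Cohen--Macaulay space of dimension $2$.
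\end{thm}

\begin{proof}
By Corollary \ref{constant}, we must decide when $w(X)$ becomes trivial in $H^2(X,R^\times)$. Splitting the chain complex of $X$ into elementary complexes gives a decomposition
\[H^2(X,\Gamma)=\Hom(H_2(X,\ZZ),\Gamma)\oplus\bigoplus_j\Gamma/m_j\Gamma,\]
natural in the abelian group $\Gamma$. If $w(X)$ has a nonzero first component, the condition is $(P_\infty)$. Otherwise it says that $-1$ is an $m_j$-th power for each $j$ at which $w(X)$ has a nonzero component. This is $(P_e)$, where $e$ is the largest $2$-adic valuation of these $m_j$, and $e=0$ if there are none. We realize each value in three steps.

\smallskip
{\em Step 1: a simply connected space $Y$ with $w(Y)\neq0$.} Let $M$ be the poset of nonempty faces of a triangulation of the real projective plane. Let $\widehat M$ be obtained by adding a minimum $\hat0$ and a maximum $\hat1$, and put
\[Y=(\widehat M\times\{0<1\})-\{(\hat0,0),(\hat1,1)\}.\]
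Every closed interval of $Y$ is the product of a proper closed interval of $\widehat M$ and an interval of $\{0<1\}$. So $Y$ is locally dualizable, and it clearly has a rank function. Its order complex is the cylinder over $M$ with both ends coned off, so it is simply connected.

Suppose that $Y$ has anticommuting signs $\epsilon$. Let $\epsilon^0,\epsilon^1$ be their restrictions to $M\times0$ and $M\times1$, and let $u_\sigma$ be the sign of $(\sigma,0)\prec(\sigma,1)$. For a triangle $\tau$, let $v_\tau$ be the sign of $(\tau,0)\prec(\hat1,0)$. For each edge $\sigma$, the diamonds give $\sum_{\tau\succ\sigma}\epsilon^0_{\sigma\tau}v_\tau=0$ and $\epsilon^0_{\sigma\tau}u_\tau=-u_\sigma\epsilon^1_{\sigma\tau}$. Hence $\sum_\tau u_\tau v_\tau\,\tau$ is a nonzero cycle for $\epsilon^1$. Lemma \ref{cellular}, applied to $(M\cup\hat0)\times1$, gives $H_2(M,\QQ)\neq0$, which is false. So $w(Y)\neq0$. By the Hurewicz theorem there is a map $S^2\to Y$ on which $w(Y)$ is nonzero.

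\smallskip
{\em Step 2: pulling back.} For finite $e$, let $T$ be a circle with a $2$-cell attached by a map of degree $2^e$, and let $T\to S^2$ collapse the circle. For $e=\infty$ let $T=S^2$. Let $f\colon T\to Y$ be the composite with the map of Step 1. Then $f^*w(Y)$ becomes trivial over $R^\times$ exactly when $R$ satisfies $(P_e)$.

By simplicial approximation we may regard $T$ as the face poset of a simplicial complex and $f$ as a monotone map. Put
\[X=\{(y,\sigma)\in Y\times T^{\rm op}: f(\sigma)\leq y\}.\]
This is open in $Y\times T^{\rm op}$, hence locally closed in some $Y\times\A^N$. So $X$ is locally dualizable and has a rank function. Since $\A^N$ is contractible, $w(X)$ is the pull-back of $w(Y)$ by the first projection.

Let $\pi\colon X\to T^{\rm op}$ be the second projection. The preimage of $\{\tau:\tau\supseteq\sigma\}$ is contracted by $(y,\tau)\leq(y,\sigma)\geq(f(\sigma),\sigma)$. So $\pi$ is a homotopy equivalence (\cite[Prop.~1.6]{Q}). Both $f\pi$ and the first projection send a chain of $X$ into the cone $U_{f(\sigma)}$, where $\sigma$ is the smallest face occurring in the chain. They are homotopic by the carrier lemma. Thus $X$ has the prescribed value of $e$.

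\smallskip
{\em Step 3: making it Cohen--Macaulay of dimension $2$.} Choose a rank function on $X$ with $0\leq\rho\leq r$. Let $Z=X\times\A^{r+4}$, with $\rho(x,q)=\rho(x)+|q|$, and put
\[Z'=\{\rho\geq r+1\},\qquad S=\{r+1\leq\rho\leq r+3\}.\]
Then $S$ is locally closed in $Z$ and has dimension $2$.

Let $p=(x,q)\in Z$ with $\rho(p)\leq r+3$. There is some $i\notin q$, and $U_p^*$ is contracted by $(x',q')\leq(x',q'\cup i)\geq(x,q\cup i)$. Now $U_p^*$ is obtained from $U_p^*\cap\{\rho\leq r+3\}$ by adding the remaining points $z$ in order of increasing rank. Each of them cones off the homological sphere $(p,z)$, of dimension at least $r+2-\rho(p)$. So $U_p^*\cap\{\rho\leq r+3\}$ has no reduced homology below degree $r+2-\rho(p)$, which is its dimension. Hence $S$ is Cohen--Macaulay.

Dually, if $\rho(p)\geq r+4$, then $q\neq\emptyset$, the space $C_p^*$ is contractible, and $C_p^*\cap Z'$ has no reduced homology below degree $\rho(p)-r-2\geq2$. Adding these points to $S$ in order of increasing rank, we get $H_j(Z',S)=0$ for $j\leq2$. Adding the points of $Z-Z'$ in order of decreasing rank cones off the contractible sets $U_p^*$, so $Z'\to Z$ is a homotopy equivalence. Therefore
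\[H^2(X,R^\times)=H^2(Z,R^\times)\longrightarrow H^2(S,R^\times)\]
is injective. It takes the image of $w(X)$ to the image of $w(S)$, so $S$ has the same value of $e$ as $X$.
\end{proof}

For $e\geq1$ these are Cohen--Macaulay spaces with no canonical complex over $\ZZ$, although they satisfy both necessary conditions of \cite[Thm.~4.15]{ST}. Their dimension is the least possible, since a space of dimension at most one has a rank function and no second cohomology.

\end{document}
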